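\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{conjecture}{Conjecture}[section]

\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof. }}

\begin{document}

\title{Odd holes and $3$-colorability in graphs of large odd girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu, Xu and Xu conjectured that a graph of girth $2\ell+1\ge 5$ is 3-colorable if all its odd holes have length $2\ell+1$. This is now a theorem. We show that, for large $\ell$, it is a special case of a much more general fact, in which short even cycles are allowed and the odd holes may have many lengths. There is a constant $c>0$ such that, for all large $g$, every graph of odd girth at least $g$ that is not 3-colorable has an odd hole of length at least $g\cdot 2^{c\sqrt{\log g}}$, and has at least $c\sqrt{\log g}$ odd holes whose lengths differ pairwise by at least $g$. In particular, for each $k$, every graph with at most $k$ odd hole lengths and sufficiently large odd girth is 3-colorable. The same holds with 3-colorings replaced by homomorphisms to any fixed odd cycle.
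\end{abstract}

\section{Introduction}

All graphs are finite and simple, and logarithms are to base 2. Let $G$ be a graph. We write $G[S]$ for the subgraph induced by $S\subseteq V(G)$, and call $S$ {\em connected} if $G[S]$ is connected. Two sets are {\em anticomplete} if no edge joins them. The length of a path $P$ is $|P|$, and $d(\cdot,\cdot)$ is the distance in $G$ between vertices or sets. We put $B(v,r)=\{u: d(u,v)\le r\}$ and $N^r[S]=\bigcup_{v\in S}B(v,r)$.

A {\em hole} is a chordless cycle with at least four vertices, and it is {\em odd} if its length is odd. The {\em odd girth} of $G$ is the length of a shortest odd cycle, and is infinite if $G$ is bipartite. A {\em homomorphism} from $G$ to the cycle $C_m$ is a map $V(G)\to\mathbb{Z}_m$ under which the ends of each edge receive values differing by $\pm1$. A graph with such a map for some $m\ge3$ is 3-colorable.

For $\ell\ge2$, let ${\cal G}_\ell$ consist of the graphs of girth at least $2\ell+1$ with no odd hole longer than $2\ell+1$. Plummer and Zha \cite{PZ} conjectured that the graphs in ${\cal G}_2$ are 3-colorable, and Wu, Xu and Xu \cite{WXX1} conjectured the same for every ${\cal G}_\ell$. This was proved by Chudnovsky and Seymour \cite{CS} for $\ell=2$, by Wu, Xu and Xu \cite{WXX2} for $\ell=3$, by Wang and Wu \cite{WW} for $\ell=4$, and by Chen \cite{Chen} for $\ell\ge5$. These proofs study the paths attached to an odd hole. They rely on the absence of short even cycles, and on knowing the length of every odd hole exactly. Chen proposed to relax each of these two assumptions.

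\begin{conjecture}\label{conj-1}{\em (\cite{Chen})}
A triangle-free graph whose odd holes all have the same length is $3$-colorable.
\end{conjecture}

\begin{conjecture}\label{conj-2}{\em (\cite{Chen})}
For $\ell\ge2$, a graph of girth $2\ell+1$ with $k$ distinct odd hole lengths is $(k+2)$-colorable.
\end{conjecture}

The Gr\"otzsch graph shows that length five must be excluded from Conjecture~\ref{conj-1} (see \cite{CSS}). Lan and Liu \cite{LL} proved that, for $\ell\ge3$, graphs of girth $2\ell+1$ with no odd hole longer than $2\ell+3$ are 4-colorable. A theorem of Scott and Seymour \cite{SS} bounds the chromatic number of a triangle-free graph with $k$ odd hole lengths by a function of $k$. For graphs with no odd hole longer than $h$, Chudnovsky, Scott and Seymour \cite{CSS} gave a bound exponential in $h$ when the odd girth is at least 7, and Chen and Xu \cite{CX} gave a linear bound when it is at least 9.

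We remove both assumptions at once when the odd girth is large, and still need only three colors.

\begin{theorem}\label{thm-1}
Let $k\ge1$, let $m\ge3$ be odd, and let $g\ge 2^{10^5k^2}m$ be an integer. Let $G$ be a graph of odd girth at least $g$ that does not have $k+1$ odd holes whose lengths differ pairwise by at least $g$. Then $G$ has a homomorphism to $C_m$.
\end{theorem}

Thus, once the odd girth is large in terms of $k$, the $k+2$ colors of Conjecture~\ref{conj-2} can be replaced by 3, with no condition on even cycles. Theorem~\ref{thm-1} also allows odd holes of all lengths below $kg$. For the length of the longest odd hole we prove a much better bound.

\begin{theorem}\label{thm-2}
Let $t\ge0$ be an integer, let $m\ge3$ be odd, and let $g\ge 2^{240(t+6)^2}m$ be an integer. Let $G$ be a graph of odd girth at least $g$ with no odd hole longer than $2^tg$. Then $G$ has a homomorphism to $C_m$.
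\end{theorem}

Taking $m=3$ in the two theorems gives the bounds in the abstract. Large odd girth alone is not enough: for each odd $g\ge5$, the generalized Mycielski construction gives a 4-chromatic graph of odd girth $g$ with $\binom g2+1$ vertices \cite{VT,Y}. So the largest length of odd holes that still guarantees 3-colorability lies between $g\cdot2^{c\sqrt{\log g}}$ and $g^2/2$. We do not close this gap, and our theorems say nothing about 3-coloring graphs of small odd girth.

The proof also shows that the linear bound of \cite{CX} improves to $O(h^{\varepsilon})$ when the odd girth is large in terms of $\varepsilon$.

\begin{theorem}\label{thm-3}
Let $k\ge1$ and $h\ge5$ be integers. If $G$ has odd girth at least $13\cdot6^k$ and no odd hole longer than $h$, then $\chi(G)\le 4k\lceil(2h)^{1/k}\rceil+4$.
\end{theorem}

A function $f:V(G)\to\mathbb{R}$ is {\em Lipschitz} if $|f(u)-f(v)|\le1$ for every edge $uv$. A {\em $w$-band} of $f$ is an induced subgraph on which the values of $f$ lie in a closed interval of length $w$. Our colorings come from the following structural theorem.

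\begin{theorem}\label{thm-4}
Let $G$ and $m$ be as in Theorem~$\ref{thm-1}$ or as in Theorem~$\ref{thm-2}$. Then $G$ has a Lipschitz function all of whose $3m$-bands are bipartite.
\end{theorem}

\noindent{\bf Deduction of Theorems~\ref{thm-1} and \ref{thm-2} from Theorem~\ref{thm-4}.} Let $f$ be such a function, and let $\phi=\lfloor f\rfloor$, which is also Lipschitz. For $j\in\mathbb{Z}$, the vertices with $(j-1)m\le\phi\le(j+1)m$ induce a $3m$-band of $f$. Let $\sigma_j$ be a proper coloring of this band with colors $0$ and $1$. Both $\sigma_j$ and $\sigma_{j+1}$ are defined on the subgraph $O_j$ induced by the vertices with $jm\le\phi\le(j+1)m$, and on each component of $O_j$ they are equal or opposite.

Where they are equal, give $v$ the color $\sigma_j(v)$. Where they are opposite, let $i=\phi(v)-jm$, take the member of $\{i,i+1\}$ that has the parity of $\sigma_j(v)$, and reduce it modulo $m$. Adjacent vertices of $O_j$ receive integers of opposite parity that differ by at most 2, and hence by exactly 1. A vertex with $\phi=jm$ receives $\sigma_j(v)$. As $m$ is odd, a vertex with $\phi=(j+1)m$ receives $\sigma_{j+1}(v)$. So the colorings of the graphs $O_j$ agree where they overlap. Every edge lies in some $O_j$, and we have a homomorphism to $C_m$. \qed

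\medskip

Theorem~\ref{thm-4} is proved in two steps. In Sections 2 and 3 we cover $V(G)$ by a few sets that remain bipartite after being enlarged by a large radius. In Section 4 we add up zigzag functions of the distances to these sets, with increasing slopes and decreasing amplitudes. An odd cycle on which the sum is nearly constant must then be very long.

The first step builds on several known ideas: the path argument of Gy\'arf\'as \cite{Gy}, used along a tree as in \cite{Sey}, and the levellings and gradings of \cite{CSS,CSSS}. The chain of paths in Lemma~\ref{lem-spread} is similar to the arithmetic ropes of Chudnovsky, Cook, Davies, Oum and Tan \cite{CCDOT}. Lemma~\ref{lem-long} runs an online coloring along the tree; see \cite{DKV} for the link between online coloring and long cycles, and \cite{YY} for online coloring at large odd girth. Our covers are modeled on those that define asymptotic dimension \cite{BBEGLPS}.

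\section{Layers and path trees}

In this section $r$ is a positive integer and $G$ is a graph of odd girth at least $48r$. For $X\subseteq V(G)$, let $\mu_r(X)$ be the least number of sets $U$ needed to cover $X$, where each $G[N^r[U]]$ must be bipartite. We put $\mu_r(G)=\mu_r(V(G))$. The function $\mu_r$ is monotone and subadditive.

Two vertices are {\em close} if their distance is at most $2r+1$, that is, if their balls of radius $r$ meet or are joined by an edge. The {\em clusters} of $X$ are the components of the graph on $X$ in which close vertices are adjacent. If $Y$ is a cluster then $N^r[Y]$ is connected, and these sets are disjoint and anticomplete for different clusters. Hence
\begin{equation}\label{eq-max}
\mbox{$\mu_r(X)$ is the maximum of $\mu_r(Y)$ over the clusters $Y$ of $X$.}
\end{equation}
An edge whose ends are both at distance $i$ from some vertex yields an odd cycle of length at most $2i+1$. Hence
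\begin{equation}\label{eq-ball}
\mbox{if the odd girth exceeds $2\rho+1$, then every $G[B(v,\rho)]$ is bipartite.}
\end{equation}

By (\ref{eq-max}), when bounding $\mu_r(G)$ we may suppose that $G$ is connected, and we do so until the end of Section 3. Fix a vertex $v_0$, and let $L_i$ be the set of vertices at distance $i$ from $v_0$. We say that a vertex of $L_i$ has {\em level} $i$. A path is {\em vertical} if its vertices have distinct levels. For $D\subseteq V(G)$ let $D^\circ=\{y: B(y,r)\subseteq D\}$.

\begin{lemma}\label{lem-layer}
Let $M\ge1$ be an integer with $\mu_r(G)>2M$. Then there are an integer $a>18r$, a component $D$ of $G[L_a\cup\cdots\cup L_{a+4r+1}]$ with $\mu_r(D^\circ)>M$, and a vertex $p\in L_{a-1}$ with a neighbor in $D$.
\end{lemma}
\pf For $j\ge0$, let $a_j=j(2r+2)-r$, and let $W_j$ be the set of vertices with levels in $[a_j,a_j+4r+1]$. Every ball of radius $r$ lies in a component of some $G[W_j]$. The sets $W_j$ with $j$ even are pairwise disjoint and anticomplete, and so are those with $j$ odd. By (\ref{eq-max}), some component $D$ of some $G[W_j]$ has $\mu_r(D^\circ)>M$. Let $a=a_j$. If $a\le18r$, then $N^r[D^\circ]\subseteq D\subseteq B(v_0,23r)$, and (\ref{eq-ball}) gives $\mu_r(D^\circ)\le1$. So $a>18r$. A vertical path from a vertex of $D$ to $L_{a-1}$ ends in a vertex $p$ as required. \qed

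\medskip

Let $D$ be a connected set, and let $c\notin D$ have a neighbor in $D$. We define a rooted tree, the {\em path tree} of $(c,D)$. Each node $\nu$ carries an induced path $P_\nu$ from $c$ to a vertex $c_\nu$, called the {\em center} of $\nu$. It also carries a connected set $D_\nu\subseteq D$, disjoint from $P_\nu$, such that $c_\nu$ is the only vertex of $P_\nu$ with a neighbor in $D_\nu$.

The root carries the one-vertex path $c$ and the set $D$. A node $\nu$ has one child for each component $D'$ of $G[D_\nu\setminus N(c_\nu)]$. This child carries $D'$, and the path obtained by extending $P_\nu$ by a vertex of $D_\nu\cap N(c_\nu)$ that has a neighbor in $D'$. Thus $|P_\nu|$ is the depth of $\nu$, and $P_\nu-c$ lies in $D$. Each node counts as its own ancestor and descendant. Two nodes are {\em comparable} if one is an ancestor of the other. Incomparable nodes carry disjoint anticomplete sets.

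\begin{lemma}\label{lem-tree}
Let $R>r$ be an integer. To each $y\in D^\circ$ we can assign a node $\nu(y)$ of the path tree, whose depth we denote by $t(y)$, such that
\begin{itemize}
\item[$(a)$] $B(y,r)\subseteq D_{\nu(y)}$, and close vertices are assigned comparable nodes, and
\item[$(b)$] $d(y,c_{\nu(y)})\le R$, with equality if $t(y)\ge1$, and all other vertices of $P_{\nu(y)}$ are at distance more than $R$ from $y$.
\end{itemize}
\end{lemma}
\pf Start at the root. Suppose we are at a node $\nu$ with $B(y,r)\subseteq D_\nu$. If $d(y,c_\nu)\le R$, put $\nu(y)=\nu$. Otherwise $B(y,r)$ is a connected subset of $D_\nu\setminus N(c_\nu)$, so it lies in the set carried by a child of $\nu$, and we move to that child. The process stops since the tree is finite. Now $(a)$ holds because incomparable nodes carry disjoint anticomplete sets, and $(b)$ holds because consecutive centers are adjacent. \qed

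\medskip

The next lemma completes several paths to odd holes, adding the same length to each.

\begin{lemma}\label{lem-close}
Let $b,\rho\ge1$ be integers such that the odd girth exceeds $2\rho+5$. Let $D$ be a connected set whose vertices have levels at least $b+2$. Let $X\subseteq D$ have levels at most $b+\rho$, with $G[X]$ not bipartite. Let $S$ be a set disjoint from $D$, and let $z,c\in S$. Suppose that
\begin{itemize}
\item[$(a)$] $z\in L_b$, and all other vertices of $S$ have levels at least $b+1$,
\item[$(b)$] $c$ is the unique vertex of $S$ with a neighbor in $D$, and
\item[$(c)$] $S$ is disjoint from and anticomplete to every vertical path from $X$ to $L_b$.
\end{itemize}
Let ${\cal P}$ be a nonempty set of induced $zc$-paths of $G[S]$ whose lengths have the same parity. Then there is an integer $e>0$ such that $G$ has an odd hole of length $|P|+e$ for every $P\in{\cal P}$.
\end{lemma}
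\pf For each $v\in X$, choose a vertical path $R_v$ from $v$ to a vertex $v^*\in L_b$. By $(c)$, $v^*$ and $z$ are distinct and nonadjacent. Choose an induced $v^*z$-path $U_v$ with interior in the connected set $L_0\cup\cdots\cup L_{b-1}$. Since $G[X]$ is not bipartite, it has an edge $xy$ with
\begin{equation}\label{eq-par}
|R_x|+|U_x|\equiv|R_y|+|U_y|\pmod2 .
\end{equation}
The set $Z=(V(R_x)\cup V(R_y))\setminus L_b$ is connected. Let $Q$ be a shortest path of $G[D\cup\{c\}]$ from $c$ to a vertex $u$ that has a neighbor in $Z$. By $(c)$ we have $u\in D$. By minimality, $Q$ is disjoint from $Z$ and $Q-u$ is anticomplete to $Z$. For $v\in\{x,y\}$, let $T_v$ be an induced $uv^*$-path with interior in $Z$.

Let $P\in{\cal P}$ and $v\in\{x,y\}$. We check that $P\cup Q\cup T_v\cup U_v$ is an induced cycle. The set $V(P-c)$ is anticomplete to $Q-c$ by $(b)$, and $P$ is anticomplete to $T_v-u$ by $(c)$. The path $Q-u$ is anticomplete to $Z$, and $Q-c$ is anticomplete to $v^*$ since $D$ has levels at least $b+2$. Finally, the interior of $U_v$ has levels at most $b-1$, while all vertices of the cycle outside $U_v$ have levels at least $b+1$.

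The paths $T_x,R_x,xy,R_y,T_y$ form a closed walk inside $B(x,\rho+2)$, which has even length by (\ref{eq-ball}). With (\ref{eq-par}), this shows that $|T_x|+|U_x|$ and $|T_y|+|U_y|$ have different parities. So for one choice of $v$ the cycle is odd for every $P\in{\cal P}$, and we take $e=|Q|+|T_v|+|U_v|$. \qed

\section{Covers}

We now bound $\mu_r(G)$, first when there are no long odd holes, and then when the lengths of the odd holes are not spread out.

\begin{lemma}\label{lem-long}
Let $r,k,q,h$ be positive integers with $h>r$ and $q^k\ge2h/r$. If $G$ has odd girth at least $13\cdot6^kr$ and no odd hole longer than $h$, then $\mu_r(G)\le2(kq+1)$.
\end{lemma}
\pf Suppose not, and let $a,D,p$ be given by Lemma~\ref{lem-layer} with $M=kq+1$. Apply Lemma~\ref{lem-tree} to the path tree of $(p,D)$ with $R=10r$. Call $y\in D^\circ$ {\em deep} if $t(y)>h$, and {\em shallow} otherwise.

\begin{claim}\label{clm-deep}
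The set of deep vertices has $\mu_r\le1$.
\end{claim}
\pf Let $\nu$ be a node of depth $h$. Let $X\subseteq D_\nu$ be the union of the balls $B(y,r)$ such that $\nu(y)$ is a proper descendant of $\nu$. Different nodes $\nu$ give disjoint anticomplete sets, so it suffices to prove that $G[X]$ is bipartite.

Let $z\in L_{a-2}$ be a neighbor of $p$, and let $P$ be the induced path formed by $z$ and $P_\nu$. By Lemma~\ref{lem-tree}$(b)$, $d(X,V(P))\ge9r$. A vertical path from $X$ to $L_{a-2}$ has length at most $4r+3\le 7r$, so it is disjoint from and anticomplete to $P$. If $G[X]$ were not bipartite, Lemma~\ref{lem-close}, applied to $D_\nu$ with $b=a-2$, $\rho=4r+3$ and $S=V(P)$, would give an odd hole longer than $h$. This proves Claim~\ref{clm-deep}. \qed

\medskip

A {\em site} is a node whose depth is a multiple of $r$ and at most $h$. A path from the root contains at most $h/r+1<q^k$ sites. The {\em site of} a shallow vertex $y$ is the deepest site among the ancestors of $\nu(y)$. Its center is within distance $11r$ of $y$. By the distance between two sites we mean the distance in $G$ between their centers.

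Let $\rho_j=25\cdot6^{j-1}r$. We process the sites in order of increasing depth. For a site $s$, call its proper ancestors {\em earlier}, and carry out the following step for $j=1,2,\ldots,k$ until it stops.
\begin{itemize}
\item If an earlier $j$-leader is within distance $\rho_j$ of $s$, then $s$ {\em follows} one such leader, and we stop.
\item Otherwise, if fewer than $q$ earlier $j$-leaders are within distance $3\rho_j$ of $s$, then $s$ becomes a {\em $j$-leader} and follows itself. It takes a label from $\{1,\ldots,q\}$ that none of those leaders has, and we stop.
\end{itemize}
Two distinct comparable $j$-leaders are more than $\rho_j$ apart, and more than $3\rho_j$ apart if they have the same label.

\begin{claim}\label{clm-follow}
Every site follows a leader.
\end{claim}
\pf A $(j+1)$-leader has at least $q$ earlier $j$-leaders within distance $3\rho_j$. Distinct comparable $(j+1)$-leaders are more than $6\rho_j$ apart, so their sets of such $j$-leaders are disjoint. Hence a path from the root with $n$ $(j+1)$-leaders has at least $qn$ $j$-leaders. A site that follows no leader has $q$ earlier $k$-leaders, and therefore $q^k$ earlier 1-leaders, which is too many. This proves Claim~\ref{clm-follow}. \qed

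\medskip

Let $U_{j,i}$ be the set of shallow vertices whose site follows a $j$-leader with label $i$. Suppose that $y,y'\in U_{j,i}$ are close. Then $\nu(y)$ and $\nu(y')$ are comparable, and so are the two leaders. These leaders are within distance $2(\rho_j+11r)+2r+1\le3\rho_j$, so they coincide. Thus for each cluster $Y$ of $U_{j,i}$, the set $N^r[Y]$ lies in a ball of radius $\rho_k+12r$. As $2(\rho_k+12r)+1<13\cdot6^kr$, we get $\mu_r(U_{j,i})\le1$ from (\ref{eq-max}) and (\ref{eq-ball}). Therefore $\mu_r(D^\circ)\le kq+1$, a contradiction. This proves Lemma~\ref{lem-long}. \qed

\medskip

Since $\chi(G)\le2\mu_1(G)$, Theorem~\ref{thm-3} is the case $r=1$ and $q=\lceil(2h)^{1/k}\rceil$ of Lemma~\ref{lem-long}.

\begin{lemma}\label{lem-spread}
Let $r\ge n\ge1$ be integers, and let $G$ have odd girth at least $104r$. If $\mu_r(G)>12n+4$, then $G$ has $n+1$ odd holes whose lengths differ pairwise by at least $r$.
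\end{lemma}
\pf By (\ref{eq-ball}), every ball of radius at most $50r$ has $\mu_r\le1$. Let $a,D,p$ be given by Lemma~\ref{lem-layer} with $M=6n+2$. Let $b=a-18r$, and choose a vertical path from $p$ to a vertex $z\in L_b$. For $0\le j\le2n$ let $R_j=14r-2j$, so that $10r\le R_j\le14r$.

For $j=0,\ldots,2n$ we construct a connected set $D_j\subseteq D$, sets $X_j$ and $S_j$ with $z\in S_j$, and a vertex $c_j\in S_j$, such that
\begin{itemize}
\item[(i)] $N^r[X_j]\subseteq D_j$ and $\mu_r(X_j)\ge6n+2-3j$,
\item[(ii)] $S_j$ is disjoint from $D_j$, the vertex $c_j$ is the unique vertex of $S_j$ with a neighbor in $D_j$, and $S_j\setminus\{z\}$ has levels at least $b+1$,
\item[(iii)] $d(X_j,S_j)\ge R_j$ and $d(X_j,S_j\setminus D)>30r$, and
\item[(iv)] $G[S_j]$ has $j+1$ induced $zc_j$-paths whose lengths differ pairwise by at least $r$.
\end{itemize}
For $j=0$, take $D_0=D$, $X_0=D^\circ\setminus B(p,50r)$ and $c_0=p$, and let $S_0$ be the vertex set of the chosen vertical path.

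Now let $1\le j\le2n$, and suppose that step $j-1$ is complete. Apply Lemma~\ref{lem-tree} to the path tree of $(c_{j-1},D_{j-1})$ with $R=R_j$. By (iii),
\begin{equation}\label{eq-far}
d(X_{j-1},S_{j-1})\ge R+2 .
\end{equation}
In particular, every $y\in X_{j-1}$ has $t(y)\ge1$, and so $d(y,c_{\nu(y)})=R$. Let $X'$ be the set of $v\in X_{j-1}$ that are close to some $u\in X_{j-1}$ with $t(u)<t(v)-15r$.

\begin{claim}\label{clm-grade}
$\mu_r(X_{j-1}\setminus X')\le2$.
\end{claim}
\pf Split $X_{j-1}\setminus X'$ into two parts according to the parity of $i(y)=\lfloor t(y)/(15r)\rfloor$. If $y$ and $y'$ are close and in the same part, then $|t(y)-t(y')|\le15r$, so $i(y)=i(y')$. Their nodes are comparable, and so have the same ancestor of depth $15r\cdot i(y)$. Hence each cluster of a part lies within distance $R+15r\le29r$ of a single center, and each part has $\mu_r\le1$. This proves Claim~\ref{clm-grade}. \qed

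\medskip

Choose a cluster $Y$ of $X'$ with $\mu_r(Y)\ge\mu_r(X_{j-1})-2$. Choose $v\in Y$ with $t(v)$ minimum, and let $\nu=\nu(v)$. Close vertices have comparable nodes, so $\nu(y)$ is a descendant of $\nu$ for every $y\in Y$. By Lemma~\ref{lem-tree}$(b)$,
\begin{equation}\label{eq-Y}
d(Y,V(P_\nu))\ge R .
\end{equation}
Choose $u\in X_{j-1}$ close to $v$ with $t(u)<t(v)-15r$. Then $P_{\nu(u)}$ is an initial segment of $P_\nu$.

For each $y\in Y\setminus B(v,50r)$, the ball $B(y,r)$ lies in a component of $G[N^r[Y]\setminus B(v,6r)]$. By (\ref{eq-max}), one such component $D_j$ contains $N^r[X_j]$ for some $X_j\subseteq Y\setminus B(v,50r)$ with $\mu_r(X_j)\ge\mu_r(Y)-1$. This gives (i). Since $N^r[Y]$ is connected and contains $v$, some vertex $c_j$ with $d(v,c_j)=6r$ has a neighbor in $D_j$.

Choose shortest paths of $G$ as follows: $Q_v$ from $c_\nu$ to $v$, $Q_u$ from $c_{\nu(u)}$ to $u$, $Q$ from $u$ to $v$, and $J$ from $v$ to $c_j$. Their lengths are $R$, $R$, at most $2r+1$, and $6r$. Let $F$ be the union of their vertex sets, and put
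$$S_j=S_{j-1}\cup V(P_\nu)\cup F .$$
We have $F\subseteq B(v,17r)$. So $F$ has levels at least $a-17r\ge b+1$, and $d(X_j,F)>33r$. Together with (\ref{eq-Y}) and $V(P_\nu-c_{j-1})\subseteq D$, this gives (iii) and the last part of (ii).

\begin{claim}\label{clm-end}
No vertex of $S_j\setminus\{c_j\}$ lies in $D_j$ or has a neighbor in $D_j$.
\end{claim}
\pf Since $D_j\subseteq N^r[Y]\setminus B(v,6r)$, it suffices to show that each such vertex is at distance at least $r+2$ from $Y$, or at distance less than $6r$ from $v$. The first alternative holds on $S_{j-1}\cup V(P_\nu)$ by (\ref{eq-far}) and (\ref{eq-Y}). The second holds on $Q$ and on $J-c_j$.

Let $x$ be the vertex of $Q_v$ at distance $i$ from $v$, or the vertex of $Q_u$ at distance $i$ from $u$. Then $d(x,V(P_\nu))\le R-i$, so $d(x,Y)\ge i$ by (\ref{eq-Y}). If $i\ge r+2$ we are done, and otherwise $d(x,v)\le3r+2<6r$. This proves Claim~\ref{clm-end}. \qed

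\medskip

So (ii) holds. To prove (iv), let $A$ be a shortest $c_{j-1}c_j$-path in the subgraph induced by the vertices of $P_\nu\cup Q_v\cup J$. Let $A'$ be a shortest $c_{j-1}c_j$-path in the subgraph induced by the vertices of $P_{\nu(u)}\cup Q_u\cup Q\cup J$.

The vertices of $P_\nu-c_\nu$ are at distance at least $R+1$ from $v$, and those of $(Q_v-c_\nu)\cup J$ are at distance at most $R-1$. So these two sets are disjoint and anticomplete, and $A$ begins with the whole of $P_\nu$. Therefore
$$|A|\ge t(v)+R-6r\qquad\mbox{and}\qquad |A'|\le t(u)+R+8r+1,$$
which gives $|A|-|A'|\ge r$.

Every vertex of $F$ is within distance $R$ of $u$ or $v$, so $F$ is disjoint from and anticomplete to $S_{j-1}$ by (\ref{eq-far}). The paths $A-c_{j-1}$ and $A'-c_{j-1}$ lie in $D_{j-1}\cup F$. Hence appending $A$ or $A'$ to an induced $zc_{j-1}$-path of $G[S_{j-1}]$ gives an induced path. Append $A'$ to each of the $j$ paths from step $j-1$, and append $A$ to a second copy of the longest one. This proves (iv) and completes the construction.

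\medskip

Let $X=N^r[X_{2n}]$ and $S=S_{2n}$. By (i), $G[X]$ is not bipartite. Consider a vertical path from a vertex of $B(y,r)$ to $L_b$, where $y\in X_{2n}$. It has length at most $23r$, so it lies in $B(y,24r)$, and by (iii) it is disjoint from and anticomplete to $S\setminus D$. Its vertices of level at least $a-1$ lie in $B(y,7r)$, and $d(y,S)\ge10r$. Its other vertices are not in $D$ and have no neighbor in $D$. So the path is disjoint from and anticomplete to $S$.

Among the $2n+1$ paths of (iv), some $n+1$ have lengths of the same parity. Lemma~\ref{lem-close}, applied to these paths and to $D_{2n}$ with $\rho=23r$, gives the required holes. This proves Lemma~\ref{lem-spread}. \qed

\section{Proof of Theorem~\ref{thm-4}}

The following lemma turns covers into a function whose bands have large odd girth. For an induced subgraph $H$, the number $\mu_r(H)$ is computed with distances in $H$.

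\begin{lemma}\label{lem-zigzag}
Let $M,K,w,r$ be positive integers with $K\ge2$, and suppose that $W=14(4K)^{2M}w$ is at most $r$. Suppose that $G$ has a Lipschitz function $f$ such that $\mu_r(H)\le M$ for every $W$-band $H$ of $f$. Then $G$ has a Lipschitz function whose $w$-bands contain no odd cycle of length less than $Kr/12$.
\end{lemma}
\pf Let $n=2M$. For $1\le i\le n$ put
$$a_i=6w(4K)^{n-i}\qquad\mbox{and}\qquad A_i=K^ia_i .$$
Then $A_{i+1}=A_i/4$, $a_i\le r$, and $9A_1\le W$.

For $j\in\mathbb{Z}$, the $j$th {\em slab} is the subgraph induced by the vertices with $6jA_1\le f\le(6j+9)A_1$. It is a $W$-band. Let $H_0$ be the union of the slabs with $j$ even, and $H_1$ the union of those with $j$ odd. In each union the slabs are disjoint and anticomplete, so $\mu_r(H_0),\mu_r(H_1)\le M$. Let $U_1,\ldots,U_M$ be a corresponding cover of $H_0$, and $U_{M+1},\ldots,U_n$ one of $H_1$, allowing empty sets. Write $H^i=H_0$ for $i\le M$, and $H^i=H_1$ for $i>M$.

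For $v\in V(H^i)$, let $\psi_i(v)$ be the minimum of $r+1$ and the distance in $H^i$ from $v$ to $U_i$. Let $\tau_i(x)$ be the distance from a real number $x$ to the nearest multiple of $2a_i$. Define
$$\theta_i(v)=\min\{\tau_i(\psi_i(v)),\ d(v,V(G)\setminus V(H^i))\}\quad\mbox{for $v\in V(H^i)$},$$
and $\theta_i(v)=0$ for all other $v$. The distance to an empty set is taken to be infinite. Each $\theta_i$ is Lipschitz on $G$, with values in $[0,a_i]$. Put
$$F_i=f+K\theta_1+K^2\theta_2+\cdots+K^i\theta_i\qquad(0\le i\le n).$$
Along an edge, $F_i$ changes by at most $1+K+\cdots+K^i\le2K^i$. So $f'=F_n/(2K^n)$ is Lipschitz. We show that $f'$ has the required property.

Let $C$ be an odd cycle in a $w$-band of $f'$. On $C$, the values of $F_n$ differ by at most $2K^nw=A_n/3$. So the values of $f$ differ by at most
$$A_n/3+A_1+\cdots+A_n=4A_1/3 .$$
As $4A_1/3+2a_1\le3A_1$, the values of $f$ on $N^{a_1}[V(C)]$ lie in an interval of length $3A_1$. Hence this set lies in a single slab, and so in $H_0$ or $H_1$.

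Choose $i$ such that $N^{a_1}[V(C)]\subseteq V(H^i)$ and $U_i$ meets $C$. Then $\theta_i=\tau_i\circ\psi_i$ on $C$. The vertices with $\psi_i\le r$ induce a bipartite graph, so $\psi_i$ takes both values $0$ and $r+1$ on $C$. Since $\psi_i$ is integer-valued and changes by at most 1 along each edge of $C$, the cycle contains $\lfloor r/a_i\rfloor$ edge-disjoint paths, each having two consecutive multiples of $a_i$ as the values of $\psi_i$ at its ends.

Between the ends of such a path, the term $K^i\theta_i$ changes by exactly $A_i$. The later terms together change by at most $A_{i+1}+\cdots+A_n\le A_i/3$, and $F_n$ changes by at most $A_n/3\le A_i/3$. So $F_{i-1}$ changes by at least $A_i/3$, and the path has length at least
$$\frac{A_i/3}{2K^{i-1}}=\frac{Ka_i}{6}.$$
Therefore $C$ has length at least $\lfloor r/a_i\rfloor Ka_i/6\ge Kr/12$. This proves Lemma~\ref{lem-zigzag}. \qed

\bigskip

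\noindent{\bf Proof of Theorem~\ref{thm-4}.} A triangle-free graph with no odd hole is bipartite. So it suffices to find a Lipschitz function whose $3m$-bands contain no odd hole.

\medskip

First let $G$ be as in Theorem~\ref{thm-2}. Put
$$k=t+6,\qquad h=2^tg,\qquad r=\left\lfloor\frac{g}{13\cdot6^k}\right\rfloor\ge\frac{g}{26\cdot6^k}.$$
Then $2h/r\le52\cdot2^t\cdot6^k\le12^k$. By Lemma~\ref{lem-long} with $q=12$, every induced subgraph $H$ of $G$ has $\mu_r(H)\le M$, where $M=24k+2$. Let $K=12^{k+1}$ and $w=3m$, and let $W=14(4K)^{2M}w$. Since $k\ge6$,
$$26\cdot6^kW\le12^{k+3}\cdot12^{(k+2)(48k+4)}m\le12^{66k^2}m\le2^{240k^2}m\le g,$$
and so $W\le r$. Apply Lemma~\ref{lem-zigzag} to the zero function. It gives a Lipschitz function whose $3m$-bands have no odd cycle shorter than $Kr/12\ge2h$. These bands contain no odd hole.

\medskip

Now let $G$ be as in Theorem~\ref{thm-1}. We may suppose that $G$ is not bipartite. Let $h_1$ be the least length of an odd hole of $G$. Let $h_{j+1}$ be the least length of an odd hole of $G$ that is at least $2h_j$, as long as there is one. The resulting numbers $h_1,\ldots,h_s$ differ pairwise by at least $g$, so $s\le k$. Put
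$$n=208k,\qquad M=12n+4\le2500k,\qquad K=5000,\qquad \lambda=14(4K)^{2M}\le2^{75004k},$$
and let $w_j=3m\lambda^{s-j}$ for $0\le j\le s$. By the choice of $g$, both $n$ and $w_0$ are at most $\lfloor g/104\rfloor$.

We construct Lipschitz functions $f_0=0,f_1,\ldots,f_s$ such that, for $j\ge1$, the $w_j$-bands of $f_j$ have no odd cycle shorter than $2h_j$. Suppose that $f_{j-1}$ is given, and let $H$ be one of its $w_{j-1}$-bands. Then $H$ has odd girth at least $h_j$, by the definition of $h_j$. Let $r=\lfloor h_j/104\rfloor$, so that $r\ge h_j/208\ge g/208$.

If $\mu_r(H)>M$, then Lemma~\ref{lem-spread} gives $208k+1$ odd holes whose lengths differ pairwise by at least $r$. Taking every $208$th one in order of length, we obtain $k+1$ odd holes whose lengths differ pairwise by at least $g$, a contradiction. So $\mu_r(H)\le M$.

Since $\lambda w_j=w_{j-1}\le r$ and $Kr/12>2h_j$, Lemma~\ref{lem-zigzag} provides $f_j$. Every odd hole of $G$ is shorter than $2h_s$, so the $3m$-bands of $f_s$ contain no odd hole. This completes the proof of Theorem~\ref{thm-4}. \qed

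\bigskip

\noindent{\bf Remark.} Let $h(g)$ be the least possible length of a longest odd hole in a graph of odd girth at least $g$ that is not 3-colorable. For large odd $g$, Theorem~\ref{thm-2} and the generalized Mycielski graphs give
$$g\cdot2^{c\sqrt{\log g}}\le h(g)\le\binom g2+1 .$$
Every such graph has $\Omega(g^2)$ vertices \cite{J}, so it is natural to ask whether $h(g)=\Theta(g^2)$. The exponent $\sqrt{\log g}$ in our bound arises because Lemma~\ref{lem-long} uses $O(\log(h/g))$ sets, and each set costs a fixed power of $h/g$ in Lemma~\ref{lem-zigzag}. A cover by a bounded number of sets, with $h/r$ still bounded by a fixed power of $h/g$, would give $h(g)\ge g^{1+\varepsilon}$.

It would also be interesting to know the least odd girth that forces a graph with $k$ odd hole lengths to be 3-colorable. Theorem~\ref{thm-1} bounds it by $2^{O(k^2)}$, and we do not know whether a polynomial in $k$ suffices.

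\end{document}
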